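\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lra}{\longrightarrow}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tC}{{\widetilde C}}
\newcommand{\tB}{{\widetilde B}}
\newcommand{\tk}{{\widetilde\kappa}}
\newcommand{\tD}{{\widetilde\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\arsinh}{\operatorname{arsinh}}

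\numberwithin{equation}{section}

\begin{document}

\title{A closed formula for the Prym projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H10, 14H40, 14K25, 30F30, 53B10}
\keywords{Prym variety, projective structure, theta function, Schiffer kernel}

\begin{abstract}
Biswas, Ghigi and Vai attached projective structures on $C$ and on $\tC$ to an \'etale double cover $\tC\to C$, and computed the $\debar$--derivative of the first. We compute the structures themselves: the one on $C$ is the Hodge theoretic structure plus a Gaussian average of squares of abelian differentials. The formula rests on a complete description of the pullback of second order theta functions by the Prym difference map. We deduce that on every nonhyperelliptic curve the Prym structures affinely span the space of all projective structures. We also answer a question of the same authors: for every topological type of a pair of distinct free involutions of $\tC$, the two structures on $\tC$ are different in general.
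\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A projective structure on a compact Riemann surface $C$ of genus $g\geq 2$ is a maximal holomorphic atlas whose coordinate changes are M\"obius maps. Such structures form an affine space $\mathcal P(C)$ over $H^0(C,2K_C)$. Three of them are attached to $C$ without any choice: the uniformization structure $\beta^u$, the Hodge theoretic structure $\beta^H$ of \cite{BCFP}, and the theta structure $\beta^\theta$ of \cite{BGV1}.

Biswas, Ghigi and Vai \cite{BGV2} found a further construction. Let $f:\tC\to C$ be a connected \'etale double cover, with involution $\sigma$, monodromy class $\eta\in H^1(C,\frac12\Z/\Z)$ and Prym variety $(P,\Xi)$. Write $\tD$ and $\Sigma$ for the diagonal and the graph of $\sigma$ in $\tC\times\tC$. They show that pullback by the Prym difference map $\phi(p,q)=\mathcal O_\tC(p-\sigma p-q+\sigma q)$ gives a linear map
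\begin{equation}\label{psi}
\psi\ :\ H^0(P,2\Xi)\ \lra\ H^0\bigl(\tC\times\tC,\,K_{\tC\times\tC}(2\tD-2\Sigma)\bigr).
\end{equation}
We normalize it so that $\psi(s)$ has biresidue $s(0)$ along $\tD$. If $s\neq0$ is orthogonal to all sections vanishing at the origin, then $\psi(s)/s(0)$ defines a projective structure $\beta^Q_\sigma$ on $\tC$, which is the pullback of a structure $\beta^P_\eta$ on $C$. The main theorem of \cite{BGV2} is the identity
\begin{equation}\label{old}
\debar\beta^P\ =\ 8\pi\,P_g^*\,\Theta_{g-1}^*\,\omega_{FS}
\end{equation}
on the moduli space of covers. Here $P_g$ is the Prym map, $\Theta_{g-1}$ is the second order Thetanullwert map and $\omega_{FS}$ is the Fubini--Study form. That paper also raises two questions.

\begin{question}\label{q1}
For a given $C$, does $\beta^P_\eta$ depend on $\eta$?
\end{question}

\begin{question}\label{q2}
For a given $\tC$, does $\beta^Q_\sigma$ depend on the free involution $\sigma$?
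\end{question}

It is deduced there from \eqref{old} that $\debar\beta^P$ does not descend to $M_g$, so that some curves carry two different Prym structures. Question \ref{q2} is left open, and so is the explicit description of $\psi$. More recently Biswas, Colombo, Frediani and Ghigi \cite{BCFG} attached to the cover a second structure, of Hodge theoretic origin, and distinguished it from $\beta^P$ by computing its derivative. A comparison of derivatives does not say what happens on a prescribed curve. In this paper we compute $\beta^P_\eta$ itself.

Give $H^0(C,K_C)$ the norm $\|\omega\|^2=\frac i2\int_C\omega\wedge\overline\omega$. For $\chi\in H^1(C,\R/\Z)$ put
\[
\Lambda_\chi\ :=\ \{\omega\in H^0(C,K_C)\ \mid\ [\Im\omega]\equiv\chi \bmod H^1(C,\Z)\}.
\]
This is a translate of the lattice $\Lambda_0$. With the convention of \S\,\ref{ss:bidiff} for adding a quadratic differential to a projective structure, define
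\begin{equation}\label{betachi}
\beta_\chi\ :=\ \beta^H+2\pi^2\,
\frac{\sum_{\omega\in\Lambda_\chi}e^{-\pi\|\omega\|^2}\,\omega^2}{\sum_{\omega\in\Lambda_\chi}e^{-\pi\|\omega\|^2}}\ \in\ \mathcal P(C).
\end{equation}
On the Torelli space $\widetilde M_g$ the marking lets us keep $\chi$ fixed while $C$ varies. Let $\Pi:\widetilde M_g\to\HH_g$ be the period map. Our main result is the following.

\begin{theorem}\label{thmA}
Let $g\geq2$.
\begin{enumerate}
\item For every \'etale double cover we have $\beta^P_\eta=\beta_\eta$. Moreover $\beta^\theta=\beta_0$.
\item For every $\chi\in H^1(C,\R/\Z)$ we have on $\widetilde M_g$
\[
\debar\beta_\chi\ =\ 8\pi\,\Pi^*\,\Theta_\chi^*\,\omega_{FS},
\]
where $\Theta_\chi:\HH_g\to\PP^{2^g-1}$ evaluates the second order theta functions at one half of the point determined by $\chi$ (see \eqref{Thetachi}).
\end{enumerate}
\end{theorem}

For $\chi$ of order two, part (2) is \eqref{old}. For $\chi=0$ it is the formula of Biswas and Vai \cite{BV}. The classes of order $n$ give the corresponding statement for cyclic \'etale covers of degree $n$. Part (1) follows from Theorem \ref{thm:pull}, which computes $\psi(s)$ for every section $s$ and on all of $\tC\times\tC$.

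Formula \eqref{betachi} settles Question \ref{q1} on each individual curve.

\begin{theorem}\label{thmB}
Let $\eta$ run over the $2^{2g}-1$ classes of order two.
\begin{enumerate}
\item If $C$ is any nonhyperelliptic curve, the affine span of the $\beta^P_\eta$ is $\mathcal P(C)$. If $C$ is hyperelliptic, it is the space of all structures invariant under the hyperelliptic involution. In particular $C$ carries at least $3g-2$, respectively $2g$, distinct Prym structures.
\item The forms $\debar\beta^P_\eta$ on $\widetilde M_g$ are linearly independent over $\CC$. Outside a nowhere dense real analytic subset of $\widetilde M_g$, the $\beta^P_\eta$ are pairwise distinct.
\end{enumerate}
\end{theorem}

Next we answer Question \ref{q2}. Curves with two distinct free involutions exist in every odd genus $2g-1\geq3$.

\begin{theorem}\label{thmC}
Let $\sigma_1\neq\sigma_2$ be fixed point free holomorphic involutions of a curve $\tC$ of genus at least three.
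\begin{enumerate}
\item If the hyperbolic surface $\tC$ has a simple closed geodesic of length at most $2\arsinh 1$ that is preserved by exactly one of them, then $\beta^Q_{\sigma_1}\neq\beta^Q_{\sigma_2}$.
\item In the Teichm\"uller space of the triple $(\tC,\sigma_1,\sigma_2)$, the locus where $\beta^Q_{\sigma_1}=\beta^Q_{\sigma_2}$ is a nowhere dense real analytic subset.
\end{enumerate}
\end{theorem}

The involutions are not required to commute, and they may be conjugate. The exceptional sets in Theorems \ref{thmB}(2) and \ref{thmC}(2) cannot be dispensed with. We do not determine them, but Proposition \ref{prop:example} shows that they can contain complex curves.

Several of the ideas used here have earlier sources. The map $\psi$ was studied on sections vanishing at the origin by Izadi \cite{Iz}, and Izadi and Pauly \cite{IP} compared such sections with theta functions on $JC$. Our computation of $\psi$ uses Szeg\H o kernels in the manner of Fay \cite[Chapters II and IV]{Fa}. Gaussian sums like those in \eqref{betachi} are familiar from the theory of the compactified free boson \cite{DVV,Ta}, and their relation with the Schottky--Jung identities appears in \cite{DVV}. For Theorem \ref{thmB} we combine the parallelogram identity for Gaussian sums, used for instance in \cite{RS}, with a positivity argument on the group of points of order two. For Theorem \ref{thmC} we show that $\beta^Q_\sigma$ comes from the kernel of an $L^2$ contraction. This extends the Grunsky type inequalities of Bergman and Schiffer \cite{BS} (see \cite{SS} for higher genus) by means of Banaszczyk's bound for discrete Gaussians \cite{Ba}.

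Section 2 fixes notation and proves two lemmas on theta functions. Section 3 describes $\psi$, and Section 4 proves Theorem \ref{thmA}. Section 5 proves Theorem \ref{thmB}(1). Section 6 estimates the Prym structures on an embedded annulus and deduces the remaining statements.

\section{Preliminaries}

This section collects the classical facts that we need on bidifferentials, theta functions and double covers.

\subsection{Bidifferentials and projective structures}\label{ss:bidiff}

For $1$--forms $\alpha,\alpha'$ on a curve, $\alpha\boxtimes\alpha'$ denotes the bidifferential $\alpha(p)\alpha'(q)$. For $(1,0)$--forms put $\langle\alpha,\alpha'\rangle=\frac i2\int\alpha\wedge\overline{\alpha'}$. A $(0,1)$--form has the norm of its conjugate.

Let $W$ be a symmetric bidifferential, defined near the diagonal $\Delta\subset C\times C$, of the local form
\begin{equation}\label{local}
W\ =\ \Bigl(\frac1{(t-t')^2}+w(t,t')\Bigr)\,dt\,dt'
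\end{equation}
with $w$ holomorphic. Its restriction to $3\Delta$ is a projective structure $[W]$, see \cite{BR}. Differences are measured by
\[
[W]-[W']\ =\ (W-W')|_\Delta\ \in\ H^0(C,2K_C).
\]
This is one sixth of the Schwarzian normalization, and it is the convention under which \eqref{old} is proved. Let $\mathcal B(C)$ be the set of such $W$ that are holomorphic on all of $C\times C-\Delta$. It is an affine space over $\Sym^2H^0(C,K_C)$.

Fix a symplectic basis $a_j,b_j$ of $H_1(C,\Z)$, with normalized differentials $\omega_1,\dots,\omega_g$ and period matrix $\Pi$. Let $B\in\mathcal B(C)$ be the element with vanishing $a$--periods. The Schiffer kernel
\begin{equation}\label{schiffer}
\Omega\ :=\ B-\pi\sum_{j,k}(\Im\Pi)^{-1}_{jk}\,\omega_j\boxtimes\omega_k
\end{equation}
is the element of $\mathcal B(C)$ for which every $\Omega(p,\cdot)$ has cohomology class of type $(0,1)$. By definition $\beta^H=[\Omega]$. The cotangent space of $\widetilde M_g$ is identified with $H^0(C,2K_C)$ as in \cite[\S\,3.2]{BGV2}, so that Rauch's formula reads
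\begin{equation}\label{rauch}
d\Pi_{jk}\ =\ -\omega_j\omega_k .
\end{equation}

For a function $F$ holomorphic near $0\in\CC^n$ and a tuple $\alpha=(\alpha_1,\dots,\alpha_n)$ of $1$--forms, we abbreviate
\[
D_\alpha F\ :=\ \frac12\sum_{j,k}\partial_j\partial_kF(0)\,\alpha_j\boxtimes\alpha_k .
\]
If $F$ is even and $F(0)\neq0$, then $D_\alpha\log F=D_\alpha F/F(0)$.

Let $\kappa$ be a theta characteristic with $h^0(\kappa)=0$. The sections of $(\kappa\boxtimes\kappa)(\Delta)$ are the multiples of the Szeg\H o kernel $S_\kappa$, which has residue one along $\Delta$. Let $\theta[\kappa]$ be the theta function with half-integer characteristic whose divisor is $\{L\in JC\mid h^0(\kappa\otimes L)>0\}$. Fay's identity \cite[Corollary 2.12]{Fa} says that
\begin{equation}\label{fay}
S_\kappa^2\ =\ B+2D_\omega\log\theta[\kappa].
\end{equation}

\subsection{Theta functions}

Let $Z=X+iY\in\HH_n$ and $L_Z=\Z^n+Z\Z^n$. We represent elements of $\Z_2^n$ by vectors with entries $0,1$. For $m=(\eps,\delta)\in\Z_2^n\times\Z_2^n$ and $u\in\Z_2^n$ set
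\begin{align*}
\theta[m](Z;z)&=\sum_{\nu\in\Z^n+\eps/2}\exp\bigl(\pi i\,\nu^tZ\nu+2\pi i\,\nu^t(z+\delta/2)\bigr),\\
\theta_u(Z;z)&=\sum_{\nu\in\Z^n+u/2}\exp\bigl(2\pi i\,\nu^tZ\nu+4\pi i\,\nu^tz\bigr).
\end{align*}
We omit $Z$ when it is clear, and call $m$ even if $\eps\cdot\delta$ is even. The functions $\theta_u$ are even and have no common zero. They form a basis of the space $V(Z)$ of second order theta functions, orthogonal and of constant length. The addition formula is
\begin{equation}\label{add}
\theta[m](z+w)\,\theta[m](z-w)\ =\ \sum_u(-1)^{u\cdot\delta}\,\theta_u(z)\,\theta_{u+\eps}(w).
\end{equation}

\begin{lemma}\label{lem:span}
For every $Z$, the functions $\theta[m]^2$ with $m$ even span $V(Z)$.
\end{lemma}

\begin{proof}
Let $\ell$ be a linear form that kills them. Put $\ell_u=\ell(\theta_u)$ and $t_u=\theta_u(0)$. By \eqref{add}, for every $m=(\eps,\delta)$,
\[
\sum_u(-1)^{u\cdot\delta}(\ell_ut_{u+\eps}+\ell_{u+\eps}t_u)=\bigl(1+(-1)^{\eps\cdot\delta}\bigr)\,\ell(\theta[m]^2)=0 .
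\]
Fourier inversion in $\delta$ gives $\ell_ut_v+\ell_vt_u=0$ for all $u,v$. Since $(t_u)\neq0$, it follows that $\ell=0$.
\end{proof}

For $y=Zy'+y''$ with $y',y''\in\R^n$ define
\begin{gather}
\theta^y_u(Z;z)\ :=\ \sum_{\nu\in\Z^n+(u+y')/2}\exp\bigl(2\pi i\,\nu^tZ\nu+2\pi i\,\nu^t(2z+y'')\bigr),\label{thetay}\\
N_y(Z;z)\ :=\ \sum_u\overline{\theta^y_u(Z;0)}\;\theta^y_u(Z;z).\notag
\end{gather}
The function $\theta_u^y(z)$ equals $\theta_u(z+y/2)$ times a nowhere vanishing factor independent of $u$. Hence $N_y(0)>0$. The function $N_0$ spans the line in $V(Z)$ orthogonal to the functions vanishing at $0$.

\begin{lemma}\label{lem:poisson}
Put $G_\lambda(z)=\overline\lambda^tY^{-1}\lambda+2\,\overline\lambda^tY^{-1}z+z^tY^{-1}z$. Then
\begin{align}
N_y(z)&=(\det Y)^{-1/2}\sum_{\lambda\in y+L_Z}e^{-\pi G_\lambda(z)},\label{poisson1}\\
\overline{\theta[m](0)}\,\theta[m](z)&=(\det 2Y)^{-1/2}\sum_{\lambda\in L_Z}\pm\, e^{-\frac\pi2G_\lambda(z)},\label{poisson2}
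\end{align}
where the sign depends only on $m$ and on the class of $\lambda$ modulo $2L_Z$.
\end{lemma}

\begin{proof}
Write $N_y$ as a sum over $(\nu,\nu')$, where $\nu'$ is the index in the conjugated factor. Then $k=\nu+\nu'$ and $l=\nu-\nu'$ run independently over $\Z^n+y'$ and $\Z^n$, and the exponent is
\[
-\pi k^tYk+2\pi i\,k^tz-\pi l^tYl+2\pi i\,l^t(Xk+y''+z).
\]
Apply Poisson summation in the form
\[
\sum_{l\in\Z^n}e^{-\pi l^tYl+2\pi i\,l^tw}=(\det Y)^{-1/2}\sum_{j\in\Z^n}e^{-\pi(w+j)^tY^{-1}(w+j)} .
\]
Setting $\lambda=Zk+y''+j$, so that $\Re\lambda=Xk+y''+j$ and $\Im\lambda=Yk$, we get \eqref{poisson1}.

For \eqref{poisson2} use $k=\nu+\nu'\in\Z^n$ and $l=(\nu-\nu')/2\in\Z^n+(k+\eps)/2$. The exponent is now
\[
-\tfrac\pi2k^tYk+\pi i\,k^tz-2\pi l^tYl+2\pi i\,l^t(Xk+\delta+z).
\]
Poisson summation in $l$ gives the claim, with $\lambda=Zk+\delta+j$ and sign $(-1)^{j\cdot(k+\eps)}$.
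\end{proof}

\subsection{Double covers}\label{ss:covers}

We use the markings of \cite{FR} and \cite[\S\,3.1]{BGV2}. Choose the basis of $H_1(C,\Z)$ so that $\eta(b_1)=\frac12$ and $\eta$ vanishes on the other basis elements. Then $H_1(\tC,\Z)$ has a symplectic basis $\widehat a_j,\widehat b_j$, $1\leq j\leq 2g-1$, in which $\widehat a_1,\widehat b_1$ are $\sigma$--invariant and map to $a_1,2b_1$. For $2\leq j\leq g$ the classes $\widehat a_j,\widehat b_j$ map to $a_j,b_j$, and $\sigma$ exchanges them with $\widehat a_{j+g-1},\widehat b_{j+g-1}$.

Let $\widehat\omega_j$, $\widetilde\Pi$, $\tB$, $\widetilde\Omega$ be the objects of \S\,\ref{ss:bidiff} for $\tC$. Both $\tB$ and $\widetilde\Omega$ are invariant under $\sigma\times\sigma$. The Prym differentials are $\gamma_j=\widehat\omega_{j+1}-\widehat\omega_{j+g}$ for $1\leq j\leq g-1$. The anti-invariant part of the tuple $\widehat\omega$ is $\frac12(0,\gamma,-\gamma)$, and the Prym period matrix $\tau\in\HH_{g-1}$ satisfies
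\begin{equation}\label{tau}
\widetilde\Pi\,(0,z,-z)\ =\ (0,\tau z,-\tau z).
\end{equation}
The map $z\mapsto(0,z,-z)$ identifies $\CC^{g-1}/L_\tau$ with $P\subset J\tC$, and $V(\tau)$ with $H^0(P,2\Xi)$.

The homomorphism $f^*:JC\to J\tC$ has kernel $\{0,e_1/2\}$. It sends the half period $\frac12(\Pi(0,\eps)+(0,\delta))$ to $\frac12(\tau\eps+\delta)\in P$, because $\widehat a_j+\sigma\widehat a_j\equiv\widehat a_j-\sigma\widehat a_j$ modulo $2$, and likewise for $\widehat b_j$.

We use the Schottky--Jung identities \cite[Theorem 1]{FR} in their second order form (see \cite[\S\,5.1]{BGV2}). There is a constant $c\neq0$ such that, for all $u\in\Z_2^{g-1}$,
\begin{equation}\label{SJ}
\theta_{(0,u)}(\Pi;e_1/4)=c\,\theta_u(\tau;0),\qquad \theta_{(1,u)}(\Pi;e_1/4)=0 .
\end{equation}
The second equality holds because $\theta_{(1,u)}$ is even and changes sign under translation by $e_1/2$.

\section{The pullback map}

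In this section we compute the map $\psi$ of \eqref{psi}. The idea is to treat separately the two eigencomponents of $\psi(s)$ under $1\times\sigma$. One of them is read off on $P$ and the other on $JC$.

Forms on $C$ and their pullbacks to $\tC$ are denoted by the same letter. For a bidifferential $W$ on $\tC$ put
\[
W^\pm\ :=\ W\pm(1\times\sigma)^*W .
\]
Comparing poles and $\widehat a$--periods shows that $\tB^+=B$. Define a linear map $s\mapsto\widehat s$ from $V(\tau)$ to the entire functions on $\CC^g$ by
\[
\widehat{\theta_u}(z)\ :=\ c^{-1}\,\theta_{(0,u)}(\Pi;z+e_1/4).
\]
This is Mumford's correspondence \cite{Mu}, recalled in \cite{IP}, written in coordinates. By \eqref{SJ} we have $\widehat s(0)=s(0)$.

\begin{theorem}\label{thm:pull}
For every \'etale double cover and every $s\in H^0(P,2\Xi)$,
\[
\psi(s)\ =\ s(0)\,\tB+\frac14\sum_{j,k=1}^{g-1}\partial_j\partial_ks(0)\,\gamma_j\boxtimes\gamma_k
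+\frac14\sum_{j,k=1}^{g}\partial_j\partial_k\widehat s(0)\,\omega_j\boxtimes\omega_k .
\]
Equivalently,
\begin{equation}\label{pm}
\psi(s)^+=s(0)\,B+D_\omega\widehat s,\qquad \psi(s)^-=s(0)\,\tB^-+D_\gamma s .
\end{equation}
\end{theorem}

\begin{proof}
For $s=\theta_u$ both sides vary holomorphically over $\widetilde M_g$; for the left side see \cite[\S\,3.3]{BGV2}. So we may assume that $C$ is general, and in particular that no even theta characteristic of $C$ is effective. By Lemma \ref{lem:span} it suffices to treat $s=\theta[m](\tau;\cdot)^2$ with $m=(\eps,\delta)$ even.

Let $\kappa$ and $\kappa'$ be the even theta characteristics of $C$ corresponding to $((0,\eps),(0,\delta))$ and $((0,\eps),(1,\delta))$. They differ by $e_1/2$. Thus $\tk:=f^*\kappa\cong f^*\kappa'$, and $h^0(\tk)=h^0(\kappa)+h^0(\kappa')=0$. By \cite{Mu}, the divisor of $\theta[\tk]$ on $J\tC$ restricts on $P$ to $2\Xi_\tk$, where $\Xi_\tk$ is a symmetric theta divisor.

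\emph{Step 1: $\Xi_\tk$ is the divisor of $\theta[m](\tau;\cdot)$.}
It misses the origin, so it is the divisor of $\theta[m^*]$ for some even $m^*$. The description of $f^*$ in \S\,\ref{ss:covers} shows that $m^*=m+m_0$ with $m_0$ independent of $m$. Translation by $m_0$ therefore preserves the set of even characteristics. Parity is a nondegenerate quadratic form on $\Z_2^{2g-2}$, so $m_0=0$.

\emph{Step 2: $\psi(s)=s(0)\,S_\tk^2$.}
The proof of \cite[Theorem 2.6]{BGV2} gives
\[
\phi^*\mathcal O_P(\Xi_\tk)\ \cong\ (\tk\boxtimes\tk)(\tD-\Sigma).
\]
So $\phi^*\theta[m]$ is a section of $(\tk\boxtimes\tk)(\tD)$, hence a multiple of $S_\tk$. Now square and compare biresidues.

\emph{Step 3: the invariant part.}
Identify $f^*\kappa'$ with $f^*\kappa$ by an isomorphism whose square is the identity of $K_\tC$. This isomorphism does not descend to $C$, so it is anti-invariant under $\sigma$. The pullbacks of $S_\kappa$ and $S_{\kappa'}$ thus have equal residues along $\tD$ and opposite residues along $\Sigma$. Hence $S_\tk=\frac12(S_\kappa+S_{\kappa'})$. Under $1\times\sigma$ the squares $S_\kappa^2$ and $S_{\kappa'}^2$ are invariant, while $S_\kappa S_{\kappa'}$ changes sign. By \eqref{fay},
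\[
(S_\tk^2)^+=\tfrac12(S_\kappa^2+S_{\kappa'}^2)=B+D_\omega\log(\theta[\kappa]\,\theta[\kappa']).
\]
We have $\theta[\kappa'](z)=\theta[\kappa](z+e_1/2)$. Apply \eqref{add} on $JC$ at the pair $(z+e_1/4,\,e_1/4)$, then \eqref{SJ}, and then \eqref{add} on $P$. This gives
\[
\theta[\kappa](z)\,\theta[\kappa'](z)=c^2\sum_u(-1)^{u\cdot\delta}\,\widehat{\theta_u}(z)\,\theta_{u+\eps}(\tau;0)=c^2\,\widehat s(z).
\]
Since $\widehat s(0)=s(0)$, the first identity in \eqref{pm} follows.

\emph{Step 4: the anti-invariant part.}
Put $h(z)=\theta[\tk](0,z,-z)$. By Step 1, $h$ has the same divisor as $s$. By \eqref{tau} it has the same factors of automorphy, up to signs. So $h/s$ is a nonzero constant. Fay's identity on $\tC$ reads $S_\tk^2-\tB=2D_{\widehat\omega}\log\theta[\tk]$. The left side is invariant under $\sigma\times\sigma$, so the right side has no terms pairing an invariant form with an anti-invariant one. The anti-invariant part of $\widehat\omega$ is $\frac12(0,\gamma,-\gamma)$, and therefore
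\[
(S_\tk^2)^--\tB^-\ =\ D_\gamma\log h\ =\ D_\gamma s/s(0).
\]
This is the second identity in \eqref{pm}.
\end{proof}

\section{The closed formula and the \texorpdfstring{$\debar$}{dbar}--derivative}

We now apply Theorem \ref{thm:pull} to the section that defines the Prym structures. Each identity in \eqref{pm} yields a formula. The first proves Theorem \ref{thmA}, and the second will be used in Section 6.

\subsection{The formula on the base}

Take $Z=\Pi$ in Lemma \ref{lem:poisson}. For $\lambda\in\CC^g$ put $\omega_\lambda=\sum_j(Y^{-1}\overline\lambda)_j\,\omega_j$, so that $\|\omega_\lambda\|^2=\overline\lambda^tY^{-1}\lambda$. If $\lambda=\Pi\lambda'+\lambda''$ with $\lambda',\lambda''$ real, then $\Im\omega_\lambda$ has $a$--periods $-\lambda'$ and $b$--periods $\lambda''$.

Given $\chi$, choose real vectors with $y'_j\equiv-\chi(a_j)$ and $y''_j\equiv\chi(b_j)$ modulo $\Z$. Then $\lambda\mapsto\omega_\lambda$ maps $y+L_\Pi$ bijectively onto $\Lambda_\chi$. Define
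\begin{equation}\label{Thetachi}
\Theta_\chi(Z)\ :=\ \bigl[\theta_u\bigl(Z;\tfrac12(Zy'+y'')\bigr)\bigr]_{u\in\Z_2^g}\ =\ \bigl[\theta_u^y(Z;0)\bigr]_{u\in\Z_2^g}.
\end{equation}
Put $\rho_\chi=\sum_{\omega\in\Lambda_\chi}e^{-\pi\|\omega\|^2}$, and let $\E_\chi$ denote the average over $\Lambda_\chi$ with weights $e^{-\pi\|\omega\|^2}/\rho_\chi$. From \eqref{poisson1} and \eqref{schiffer} we get $\rho_\chi=(\det Y)^{1/2}N_y(0)$ and
\begin{equation}\label{Wchi}
W_\chi\ :=\ \Omega+2\pi^2\,\E_\chi(\omega\boxtimes\omega)\ =\ B+\frac{D_\omega N_y}{N_y(0)} .
\end{equation}
By definition $\beta_\chi=[W_\chi]$.

\begin{proof}[Proof of Theorem \ref{thmA}]
(1) Let $s=N_0(\tau;\cdot)$, so that $\beta^Q_\sigma=[\psi(s)/s(0)]$. As $\psi(s)$ vanishes along $\Sigma$, the bidifferential $(1\times\sigma)^*\psi(s)$ is holomorphic near $\tD$ and vanishes on it. Hence
\begin{equation}\label{both}
\beta^Q_\sigma\ =\ [\psi(s)^+/s(0)]\ =\ [\psi(s)^-/s(0)].
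\end{equation}
The class $\eta$ corresponds to $y=e_1/2$, and \eqref{SJ} gives $\widehat s=|c|^{-2}N_y(\Pi;\cdot)$. By \eqref{pm} and \eqref{Wchi}, $\psi(s)^+/s(0)$ is the pullback of $W_\eta$. Thus $\beta^Q_\sigma=f^*\beta_\eta$, which means that $\beta^P_\eta=\beta_\eta$.

The pullback of $s\in V(\Pi)$ by the difference map of $C$ is $s(0)B+D_\omega s$. This is \cite[Proposition 5.3]{BGV1}, and it also follows from \eqref{fay} and Lemma \ref{lem:span}. Taking $s=N_0(\Pi;\cdot)$ gives $\beta^\theta=[W_0]$.

(2) Keep $y'$ and $y''$ fixed. Differentiating \eqref{thetay} term by term and using \eqref{rauch}, we find
\[
(D_\omega\theta^y_u)|_\Delta\ =\ -4\pi i\;d\bigl(\theta^y_u(\Pi;0)\bigr).
\]
Since $\theta_u^y(\Pi;0)$ is holomorphic on $\widetilde M_g$, formula \eqref{Wchi} becomes
\begin{equation}\label{potential}
\beta_\chi\ =\ [B]-4\pi i\;\partial\log\sum_u|\theta^y_u(\Pi;0)|^2 .
\end{equation}
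The section $[B]$ is holomorphic, and $\omega_{FS}=\frac i2\partial\debar\log\sum_u|X_u|^2$. Applying $\debar$ gives the result.
\end{proof}

For $\chi=\eta$, the identities \eqref{SJ} say that $\Theta_\eta(\Pi)$ is $\Theta_{g-1}(\tau)$, placed in a coordinate subspace. So we recover \eqref{old}. Note also that $\beta_\chi$ is real analytic on $\widetilde M_g$, by \eqref{potential}.

\subsection{The formula on the cover}

Let $\Lambda^-$ be the lattice in $H^0(\tC,K_\tC)^-$ formed by the anti-invariant differentials $\gamma_\lambda=\sum_j((\Im\tau)^{-1}\overline\lambda)_j\gamma_j$ with $\lambda\in L_\tau$. Let $\E^-$ denote the average over $\gamma\in\Lambda^-$ with weights proportional to $e^{-\frac\pi2\|\gamma\|^2}$, the norm being taken on $\tC$. Set
\begin{equation}\label{U}
U\ :=\ \widetilde\Omega+\pi^2\,\E^-(\gamma\boxtimes\gamma)\ \in\ \mathcal B(\tC).
\end{equation}

\begin{corollary}\label{cor:U}
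We have $\beta^Q_\sigma=[U^-]$.
\end{corollary}

\begin{proof}
The matrix $\Im\widetilde\Pi$ commutes with the permutation of coordinates induced by $\sigma$. So \eqref{tau} gives $\|\gamma_\lambda\|^2=2\,\overline\lambda^t(\Im\tau)^{-1}\lambda$ and
\[
\widetilde\Omega^-=\tB^--\pi\sum_{j,k}(\Im\tau)^{-1}_{jk}\,\gamma_j\boxtimes\gamma_k .
\]
For $s=N_0(\tau;\cdot)$, formulas \eqref{pm} and \eqref{poisson1} now yield
\[
\psi(s)^-/s(0)=\widetilde\Omega^-+2\pi^2\,\E^-(\gamma\boxtimes\gamma)=U^-.
\]
We conclude by \eqref{both}.
\end{proof}

\section{The affine span and Question \ref{q1}}

In this section $C$ is an arbitrary curve of genus $g\geq2$. We prove Theorem \ref{thmB}(1) in a stronger form, at the level of bidifferentials. Put $T=H^1(C,\frac12\Z/\Z)=\frac12\Lambda_0/\Lambda_0$.

\begin{theorem}\label{thm:span}
The bidifferentials $W_\eta$ with $\eta\in T-\{0\}$ affinely span $\mathcal B(C)$.
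\end{theorem}

\begin{proof}
A linear form on $\Sym^2H^0(C,K_C)$ is a complex quadratic form $Q$ on $H^0(C,K_C)$. Assume that for some $a\in\CC$ we have $\E_\eta(Q)=a$ for all $\eta\in T-\{0\}$. By \eqref{Wchi} we must show that $Q=0$. Define two functions on $T$ by
\[
r_0(\mu)=\sum_{\omega\in\Lambda_\mu}e^{-2\pi\|\omega\|^2},\qquad
r_1(\mu)=\sum_{\omega\in\Lambda_\mu}\bigl(2Q(\omega)-a\bigr)\,e^{-2\pi\|\omega\|^2}.
\]

\emph{Step 1: the convolution $r_0*r_1$ vanishes on $T-\{0\}$.}
The substitution $\omega=\alpha+\alpha'$, $\omega'=\alpha-\alpha'$ is a bijection from $\bigsqcup_{\mu\in T}\Lambda_{\eta+\mu}\times\Lambda_\mu$ onto $\Lambda_\eta\times\Lambda_\eta$. Both $\|\cdot\|^2$ and $Q$ obey the parallelogram law. Therefore
\[
2\rho_\eta^2\,\bigl(\E_\eta(Q)-a\bigr)
=\sum_{\omega,\omega'\in\Lambda_\eta}\bigl(Q(\omega)+Q(\omega')-2a\bigr)e^{-\pi\|\omega\|^2-\pi\|\omega'\|^2}
=2\,(r_0*r_1)(\eta).
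\]

\emph{Step 2: $r_0$ and $r_1$ equal their Fourier transforms.}
The lattice $\Lambda_0$ has covolume one and is unimodular for the alternating form $\Im\langle\cdot,\cdot\rangle$. For $\omega\in\Lambda_\mu$ and $\omega'\in\Lambda_\nu$ put $\mathbf e(\mu,\nu)=(-1)^{4\Im\langle\omega,\omega'\rangle}$; this is the Weil pairing on $T$. Set
\[
\mathcal Fr(\mu)=2^{-g}\sum_{\nu\in T}\mathbf e(\mu,\nu)\,r(\nu).
\]
Let $F(\omega)=H(\omega)e^{-2\pi\|\omega\|^2}$, where $H$ is an even holomorphic polynomial. Then
\[
\int F(\omega)\,e^{2\pi i\Im\langle\omega,\xi\rangle}\,d\omega\ =\ 2^{-g}F(\xi/2).
\]
This follows by expanding in $x$ the one variable identity
\[
\int_\CC e^{xw-2\pi|w|^2+\pi(w\overline\xi-\overline w\xi)}\,dA(w)=\tfrac12\,e^{-x\xi/2-\pi|\xi|^2/2}.
\]
Poisson summation now gives
\[
\sum_{\omega\in\Lambda_\mu}F(\omega)=2^{-g}\sum_{\nu\in T}\mathbf e(\mu,\nu)\sum_{\omega\in\Lambda_\nu}F(\omega).
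\]
In particular $\mathcal Fr_0=r_0$ and $\mathcal Fr_1=r_1$.

\emph{Step 3: $r_1=0$.}
By Step 2 we have $\mathcal F(r_0*r_1)=2^gr_0r_1$. By Step 1 the product $r_0r_1$ is therefore a constant $b$. Since $r_0>0$,
\[
b=r_0(0)\,r_1(0)=\mathcal Fr_0(0)\;\mathcal Fr_1(0)=b\cdot4^{-g}\sum_{\mu\in T}r_0(\mu)\sum_{\mu\in T}\frac1{r_0(\mu)} .
\]
As $T$ has $4^g$ elements, the Cauchy--Schwarz inequality shows that the factor multiplying $b$ on the right is at least $4^g$. Hence $b=0$ and $r_1=0$.

\emph{Step 4: $Q=0$.}
Write $Q(\sum x_j\omega_j)=\sum Q_{jk}x_jx_k$ with $(Q_{jk})$ symmetric. Put $\nabla=\sum Q_{jk}\partial_j\partial_k$ and $a'=2\pi^2a-\pi\operatorname{tr}(QY^{-1})$. For $\omega=\omega_\lambda/2$ we have
\[
(\nabla-a')\,e^{-\frac\pi2G_\lambda}\big|_{z=0}=2\pi^2\bigl(2Q(\omega)-a\bigr)\,e^{-2\pi\|\omega\|^2}.
\]
So \eqref{poisson2} and Step 3 give, for every $m$,
\[
\overline{\theta[m](0)}\cdot\bigl((\nabla-a')\theta[m]\bigr)(0)=2\pi^2(\det2Y)^{-1/2}\sum_{\mu\in T}\pm\, r_1(\mu)=0 .
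\]
For even $m$ it follows that
\[
\bigl((\nabla-2a')\,\theta[m]^2\bigr)(0)=2\,\theta[m](0)\cdot\bigl((\nabla-a')\theta[m]\bigr)(0)=0 .
\]
By Lemma \ref{lem:span} we obtain $\nabla s(0)=2a's(0)$ for all $s\in V(\Pi)$.

The rest is a well-known argument, compare \cite{Sa}. Let $\theta$ be the Riemann theta function, let $\theta(e)=0$, and take $s(z)=\theta(z+e)\theta(z-e)$. Then $s(0)=0$, so
\[
0=\nabla s(0)=-2\sum_{j,k}Q_{jk}\,\partial_j\theta(e)\,\partial_k\theta(e).
\]
Thus $Q$ vanishes on the image of the Gauss map of the theta divisor of $JC$. This divisor is irreducible and ample, so its Gauss map is dominant \cite[\S\,4.4]{BL}. Hence $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
By Theorems \ref{thmA} and \ref{thm:span}, the span of the $\beta^P_\eta$ is $\beta^H$ plus the image of $\Sym^2H^0(C,K_C)$ in $H^0(C,2K_C)$. If $C$ is not hyperelliptic, this image is the whole space by Max Noether's theorem. If $C$ is hyperelliptic, it is the space of invariant quadratic differentials, of dimension $2g-1$, and $\beta^H$ is invariant. Finally, a set that spans an affine space of dimension $d$ has at least $d+1$ points.
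\end{proof}

\section{Annuli and Question \ref{q2}}

We show that the mean value of $\beta^Q_\sigma$ on an annulus of sufficiently large modulus detects whether $\sigma$ preserves the annulus. The estimate does not depend on the genus. It implies Theorems \ref{thmC} and \ref{thmB}(2).

\subsection{A contraction property}

Let $W$ be a bidifferential on a Riemann surface, not necessarily compact, that has the form \eqref{local} along the diagonal and is holomorphic elsewhere. For a smooth $(0,1)$--form $\alpha$ with compact support put
\[
(T_W\alpha)(p)\ :=\ \frac1{2\pi i}\ \mathrm{p.v.}\!\int W(p,\cdot)\wedge\alpha .
\]
We call $W$ \emph{contracting} if $\|T_W\alpha\|\leq\|\alpha\|$ for all such $\alpha$. This property passes to open subsets.

\begin{lemma}\label{lem:contract}
The bidifferential $\Omega_0=dz\,dz'/(z-z')^2$ is contracting on $\PP^1$, and the bidifferential $U$ of \eqref{U} is contracting on $\tC$.
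\end{lemma}

\begin{proof}
Let $\Omega$ be the Schiffer kernel of a compact surface. Write $\alpha=\debar F+\overline h$, with $F$ a smooth function and $h$ a holomorphic form. Stokes' theorem, applied to $F\,\Omega(p,\cdot)$ outside a small disc around $p$, gives $T_\Omega\debar F=\partial F$.

We also have $T_\Omega\overline h=0$. Indeed, let $F_0$ be a smooth function with $dF_0=\overline h$ near $p$. Since $\partial F_0(p)=0$, replacing $\overline h$ by $\overline h-dF_0$ does not change the integral at $p$. The new integral is the cup product of two classes of type $(0,1)$, so it vanishes.

Thus $T_\Omega\alpha=\partial F$. Moreover $\|\partial F\|=\|\debar F\|$ and $\|\alpha\|^2=\|\debar F\|^2+\|h\|^2$. This proves the first claim, because $\Omega_0$ is the Schiffer kernel of $\PP^1$.

On $\tC$ we get
\[
T_U\alpha\ =\ \partial F-\pi\,\E^-\bigl(\langle\gamma,h\rangle\,\gamma\bigr),
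\]
and the two terms are orthogonal. So it suffices to show that the symmetric form $b(h,h')=\pi\,\E^-(\langle\gamma,h\rangle\langle\gamma,h'\rangle)$ has norm at most one. We may take $h$ and $h'$ anti-invariant.

The periodic function $h\mapsto\sum_{\gamma\in\Lambda^-}e^{-\frac\pi2\|\gamma-h\|^2}$ has positive Fourier coefficients, so it is maximal at $0$. This says that $\E^-(e^{\pi\Re\langle\gamma,h\rangle})\leq e^{\frac\pi2\|h\|^2}$. The second order terms give Banaszczyk's bound
\[
\pi\,\E^-\bigl((\Re\langle\gamma,h\rangle)^2\bigr)\ \leq\ \|h\|^2 .
\]
Hence $\Re b(h,h)\leq\|h\|^2$. Multiplying $h$ by a complex number of modulus one, we get $|b(h,h)|\leq\|h\|^2$. Polarization gives $|b(h,h')|\leq\frac12(\|h\|^2+\|h'\|^2)$, as required.
\end{proof}

\subsection{The estimate on an annulus}

An annulus of modulus $M$ in a curve is an open subset $A$ identified with $\{t\in\CC\mid|\Im t|<M/2\}/\Z$. For a projective structure $\beta=[W]$, write $W$ in the form \eqref{local} in the coordinate $t$, and put
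\[
I_A(\beta)\ :=\ \int_0^1w(t,t)\,dt .
\]
This is an affine function of $\beta$. Set also
\[
\epsilon(M)\ :=\ \sum_{k\geq1}\frac{2\pi k}{\sinh(2\pi kM)} .
\]

\begin{proposition}\label{prop:annulus}
Let $A\subset\tC$ be an annulus of modulus $M$.
\begin{enumerate}
\item If $\sigma(A)\cap A=\emptyset$, then $\bigl|I_A(\beta^Q_\sigma)-\frac{\pi^2}3\bigr|\leq\frac{2\pi}M+4\pi\,\epsilon(M)$.
\item If $\sigma$ acts on $A$ by $t\mapsto t+\frac12$, then $\bigl|I_A(\beta^Q_\sigma)+\frac{2\pi^2}3\bigr|\leq8\pi\,\epsilon(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Embed $A$ in $\PP^1$ by $z=e^{2\pi it}$. Then
\[
\Omega_0=\frac{\pi^2\,dt\,dt'}{\sin^2\pi(t-t')}=\Bigl(\frac1{(t-t')^2}+\frac{\pi^2}3+\cdots\Bigr)dt\,dt' .
\]
The forms $\xi_k=e^{2\pi ikt}dt$, $k\in\Z$, are orthogonal on $A$. We have $\|\xi_0\|^2=M$, and $\|\xi_k\|^2=\sinh(2\pi kM)/(2\pi k)$ for $k\neq0$.

Suppose that $W$ is contracting on $A$, and expand $W-\Omega_0=\sum_{k,l}R_{kl}\,\xi_k\boxtimes\xi_l$. Let $\varphi$ be a compactly supported cutoff function of $\Im t$ with values in $[0,1]$. Then
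\[
(T_W-T_{\Omega_0})(\varphi\,\overline{\xi_l})=-\frac1\pi\,\langle\varphi\,\xi_l,\xi_l\rangle\sum_kR_{kl}\,\xi_k .
\]
The left side has norm at most $2\|\xi_l\|$. Letting $\varphi$ increase to $1$, we obtain
\begin{equation}\label{coeff}
|R_{k,-k}|\ \leq\ 2\pi/\|\xi_k\|^2 .
\end{equation}

(1) Let $W$ be the restriction of $U^-$ to $A\times A$, and let $\alpha$ be supported in $A$. Then $T_W\alpha$ is the restriction to $A$ of $T_U(\alpha-\sigma^*\alpha)$. The latter form is anti-invariant, and its squared norm on $\tC$ is at most $2\|\alpha\|^2$ by Lemma \ref{lem:contract}. The disjoint sets $A$ and $\sigma(A)$ contribute equally to this norm. So $W$ is contracting on $A$. By Corollary \ref{cor:U} we have $I_A(\beta^Q_\sigma)=\frac{\pi^2}3+\sum_kR_{k,-k}$, and \eqref{coeff} gives the claim.

(2) Let $W$ be the restriction of $U$ to $A\times A$. The restriction of $(1\times\sigma)^*\Omega_0$ to the diagonal is $\pi^2dt^2$, and $\sigma^*\xi_l=(-1)^l\xi_l$. By Corollary \ref{cor:U},
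\[
I_A(\beta^Q_\sigma)=\frac{\pi^2}3-\pi^2+2\sum_{k\ \mathrm{odd}}R_{k,-k}.
\]
We conclude again by \eqref{coeff}.
\end{proof}

\begin{corollary}\label{cor:annulus}
Let $\sigma_1,\sigma_2$ be free involutions of $\tC$, and let $A\subset\tC$ be an annulus of modulus $M\geq0.89$. If $\sigma_1$ acts on $A$ by $t\mapsto t+\frac12$ and $\sigma_2(A)\cap A=\emptyset$, then $\beta^Q_{\sigma_1}\neq\beta^Q_{\sigma_2}$.
\end{corollary}

\begin{proof}
The function $\epsilon$ is decreasing. In $\epsilon(0.89)$ the first term is less than $0.047$, and each later term is less than $1/100$ of the preceding one. So $\epsilon(M)<1/20$. The two errors in Proposition \ref{prop:annulus} add up to at most $2\pi/0.89+12\pi/20<9$. The two main terms differ by $\pi^2>9$.
\end{proof}

\subsection{The answer to Question \ref{q2}}

The question is meaningful in every odd genus $2g-1\geq3$. Indeed, take the fibre product of a connected \'etale double cover of an elliptic curve with a double cover branched at $2g-2$ points. It has genus $2g-1$, and the two deck involutions that act nontrivially on the first factor are free.

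\begin{proof}[Proof of Theorem \ref{thmC}]
(1) Say that $\sigma_1$ preserves the geodesic and $\sigma_2$ does not, and let $\ell$ be its length. By the collar theorem \cite[Theorems 4.1.1 and 4.1.6]{Bu}, distinct simple closed geodesics of length at most $2\arsinh1$ have disjoint standard collars. The collar $A$ of our geodesic has half width $\arsinh(1/\sinh(\ell/2))$, so its modulus is
\[
\frac2\ell\arctan\frac1{\sinh(\ell/2)}\ \geq\ \frac{\pi}{4\arsinh1}\ >\ 0.89 .
\]
The involution $\sigma_1$ acts on the geodesic freely and isometrically, so it acts on $A$ by $t\mapsto t+\frac12$. The set $\sigma_2(A)$ is the collar of a different geodesic of length $\ell$, so it is disjoint from $A$. Corollary \ref{cor:annulus} applies.

(2) The group $G=\langle\sigma_1,\sigma_2\rangle$ is finite dihedral, and $G_0=\langle\sigma_1\sigma_2\rangle$ has index two in it. The Teichm\"uller space of the triple is that of the surface $\tC/G$ with its branch points marked, so it is a connected complex manifold. On it $\beta^Q_{\sigma_1}-\beta^Q_{\sigma_2}$ is a real analytic section of a vector bundle, by \eqref{potential}. It suffices to find one point where this section is nonzero.

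Every element of $G-G_0$ is conjugate to $\sigma_1$ or $\sigma_2$, so it is a free involution. Hence $\tC/G_0\to\tC/G$ is a connected \'etale double cover. Choose a simple closed curve in $\tC/G$ that avoids the branch points of $\tC\to\tC/G$ and does not lift to a closed curve in $\tC/G_0$. Its monodromy in $G$ lies outside $G_0$. So the stabilizer of a suitable component of its preimage in $\tC$ is $\{1,\sigma_1\}$ or $\{1,\sigma_2\}$, say the former.

Now choose a complex structure on $\tC/G$ for which this curve is the core of an annulus of modulus $2$ containing no branch point. The corresponding component $A$ of the preimage is an annulus of modulus $1$. The involution $\sigma_1$ acts on it by $t\mapsto t+\frac12$, while $\sigma_2$ sends it to another component. By Corollary \ref{cor:annulus} the two structures differ at this point.
\end{proof}

\subsection{Independence of the derivatives}

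\begin{proof}[Proof of Theorem \ref{thmB}(2)]
Suppose that $\sum_{\eta\neq0}c_\eta\,\debar\beta_\eta=0$. The forms are real, so we may assume that the $c_\eta$ are real. The expression $\rho_\eta=\sum_{\lambda\in y+L_Z}\exp(-\pi\overline\lambda^tY^{-1}\lambda)$ depends only on a principally polarized abelian variety and a point of order two. So $v=\sum c_\eta\log\rho_\eta$ is a function on the level two moduli space $A_g(2)$. By \eqref{potential}, on $\widetilde M_g$ we have
\begin{equation}\label{ddbar}
i\,\partial\debar v\ =\ \frac12\Bigl(\sum c_\eta\Bigr)\,i\,\partial\debar\log\det Y .
\end{equation}

Let $J\subset A_g(2)$ be the closure of the locus of Jacobians. It is irreducible, and its boundary in the Satake compactification has codimension at least two. By Bertini's theorem, any two Jacobians lie on a complete irreducible curve in $J$. Identity \eqref{ddbar} holds on the normalization of this curve, by continuity. The form $-i\partial\debar\log\det Y$ is a positive multiple of the Siegel form, so integration gives $\sum c_\eta=0$. Then $v$ is harmonic, hence constant, on each such curve. Thus $v$ is constant on $\widetilde M_g$, and \eqref{potential} gives
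\[
\sum c_\eta\,\beta_\eta\ =\ -4\pi i\,\partial v\ =\ 0 .
\]
The left side makes sense as a quadratic differential because $\sum c_\eta=0$.

Every nonzero $x\in H_1(C,\Z_2)$ is represented by a simple closed curve. Choose a complex structure for which this curve is the core of an annulus $A\subset C$ of modulus $M$, and let $M\to\infty$. If $\eta(x)=0$, then $A$ lifts to two disjoint annuli, and Proposition \ref{prop:annulus}(1) gives $I_A(\beta_\eta)\to\pi^2/3$. If $\eta(x)\neq0$, the preimage of $A$ is an annulus of modulus $M/2$ with coordinate $t/2$. Proposition \ref{prop:annulus}(2) then gives $I_A(\beta_\eta)\to\frac14(-2\pi^2/3)=-\pi^2/6$. Therefore
\[
2\sum_{\eta(x)=0}c_\eta-\sum_{\eta(x)\neq0}c_\eta=0 .
\]
As $\sum c_\eta=0$, both sums vanish. Put $c_0=0$. We have shown that the function $\eta\mapsto c_\eta$ is orthogonal to every character of $T$, so it is zero.

In particular, for $\eta\neq\eta'$ the real analytic section $\beta_\eta-\beta_{\eta'}$ does not vanish identically on the connected manifold $\widetilde M_g$. This gives the last assertion.
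\end{proof}

\subsection{Families on which two structures agree}

\begin{proposition}\label{prop:example}
There is a nonisotrivial one parameter holomorphic family of curves with free involutions $\sigma_1\neq\sigma_2$ such that $\beta^Q_{\sigma_1}=\beta^Q_{\sigma_2}$ on every member. There is also such a family with classes $\eta_1\neq\eta_2$ of order two such that $\beta^P_{\eta_1}=\beta^P_{\eta_2}$ on every member.
\end{proposition}

\begin{proof}
The matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate $H=\mathrm{SL}_2(\mathbb F_5)$. They have order $5$ and their product has order $3$. So for $a\in\CC-\{0,\pm1\}$ there is a connected $H$--cover $x:D\to\PP^1$ branched over $1,-1,a$ with indices $5,3,5$. Let $\tC$ be the normalization of
\[
\{(p,p')\in D\times D\ \mid\ x(p)=-x(p')\}.
\]
Through $x(p)$ it is an $(H\times H)$--cover of $\PP^1$, branched over $\pm1,\pm a$ with odd indices.

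The curve $\tC$ is connected by Goursat's lemma. Indeed, the only simple quotient of $H$ is $H/\{\pm I\}$, and the two associated $H/\{\pm I\}$--covers have different branch loci. The family is nonisotrivial, because a curve has finitely many groups of automorphisms while the cross ratio of the branch points varies.

The central involutions $\sigma_1=(-I,I)$, $\sigma_2=(I,-I)$ and $\sigma_1\sigma_2$ act freely, since all stabilizers have odd order. The automorphism $\iota(p,p')=(p',p)$ lifts $x\mapsto-x$ and conjugates $\sigma_1$ to $\sigma_2$. Hence it carries $\beta^Q_{\sigma_1}$ to $\beta^Q_{\sigma_2}$.

As $\sigma_1$ is central in $H\times H$, the quadratic differential $\beta^Q_{\sigma_1}-\beta^u$ is invariant under this group. It therefore comes from a quadratic differential on $\PP^1$ with at most simple poles at the branch points, that is, from a multiple of
\[
\frac{dx^2}{(x^2-1)(x^2-a^2)} .
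\]
This is invariant under $x\mapsto-x$. So $\iota$ fixes $\beta^Q_{\sigma_1}$, and $\beta^Q_{\sigma_1}=\beta^Q_{\sigma_2}$.

For the second statement take $C=\tC/\langle\sigma_1,\sigma_2\rangle$, and let $\eta_j$ be the class of $\tC/\sigma_j\to C$. These two classes are distinct, fixed by $H\times H$ and exchanged by $\iota$. The same argument applies.
\end{proof}

\end{document}
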